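\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\A{\mathcal A}\def\C{\mathcal C}\def\D{\mathcal D}\def\E{\mathcal E}
\def\Sc{\mathcal S}\def\Z{\mathcal Z}
\def\one{\mathbf 1}\def\id{\mathrm{id}}\def\Hom{\mathrm{Hom}}
\def\FP{\mathrm{FPdim}}\def\gr{\mathrm{gr}\,}\def\co{{\mathrm{co}}}
\def\tp{{\mathrm{top}}}\def\YD{\mathcal{YD}}\def\zet{\mathbb Z}

\begin{document}

\begin{center}
{\Large\bf LOGARITHMIC MODULAR INVARIANTS\\[2mm] FROM RATIONAL ONES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em

\noindent{\sc Abstract}\\[3pt]
We determine the torus partition functions of all Lagrangian algebras with trivial twist in the non-semisimple modular categories that have a triangular decomposition over a pseudo-unitary modular fusion category. This class includes the categories associated with small quantum groups and supergroups, with doubles of Nichols algebras over arbitrary semisimple Hopf algebras, and with the triplet vertex algebras.
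\\
Each such partition function is obtained from that of a Lagrangian algebra in the semisimple category by one fixed substitution: every simple object is shifted by a Weyl vector and replaced by the corresponding Verma module. We also characterize the semisimple partition functions that give the complete list. For Nichols algebras of diagonal type the list is expressed through the Weyl groupoid. For the triplet algebras it consists of the Cardy--Cartan invariant alone.

\section{Introduction}

A basic problem about a two-dimensional chiral conformal field theory is to list the torus partition functions of the full theories that can be built from it. For rational theories this problem goes back to the A-D-E classification \cite{CIZ}, and it has a purely categorical form. If $\C$ is the modular category of chiral representations, then the bulk fields form a Lagrangian algebra $L$ in $\overline\C\boxtimes\C$ \cite{FRS,KR}. The partition function is the class of $L$ in the Grothendieck group, that is, the matrix of multiplicities
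\[
  Z_{ij}=[\,L:S_i\boxtimes S_j\,]
\]
of the simple objects.

Logarithmic theories lead to categories $\C$ that are not semisimple. For $\C$ the category of modules over a factorizable ribbon Hopf algebra, Fuchs, Schweigert and Stigner \cite{FSS1} associated a modular invariant bulk algebra $F_\omega$ with every ribbon automorphism $\omega$. For $\omega=\id$ its partition function is given by the Cartan matrix \cite{FSS2}. Consistent systems of correlators have since been characterized in \cite{FS} and constructed from special symmetric Frobenius algebras in \cite{Wo}. Lagrangian algebras have been put in bijection with exact module categories in \cite{SY}.

These results do not say which matrices $Z$ occur. Lagrangian algebras now come in continuous families, and published classifications of exact module categories treat particular families of Hopf algebras, see e.g.\ \cite{Mo,NSS}. It turns out that the partition functions can be determined without such a classification.

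We work with the following data. Let $\E$ be a modular fusion category and $B$ a connected graded Hopf algebra in $\E$, for instance a finite Nichols algebra. Let $\D$ be the category of Yetter--Drinfeld modules over $B$ in $\E$. We call $\E$ the \emph{core} of $\D$. Every $X\in\E$ has an associated Verma module $\nabla(X)\in\D$. If $\C$ is of this form, then so is $\overline\C\boxtimes\C$, and its core is a Drinfeld center. We prove:

\medskip\noindent{\bf Theorem}\\[2pt]{\it
Let $\E$ be the Drinfeld center of a pseudo-unitary complex fusion category, and let $\D$ be endowed with any ribbon structure. There is an invertible object $\rho\in\E$ with the following property. For every Lagrangian algebra $L$ in $\D$ with trivial twist there exists a Lagrangian algebra $A$ in $\E$ such that
\[
   [L]=[\nabla(\rho\otimes A)]
\]
in the Grothendieck group of $\D$. More precisely, the classes of such algebras $L$ are exactly the classes $[\nabla(\rho\otimes A)]$ for which $\rho$ has trivial twist in $\E$ and the free $A$-module on $B$ has a graded coideal subalgebra whose top component is the free $A$-module on $\rho$.
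}\medskip

Thus for these categories there are no modular invariants of genuinely logarithmic origin. In matrix form the theorem reads
\[
   Z=D^{\mathrm t}\,z\,D\,,
\]
with $z$ the partition function of a rational theory and $D$ a fixed matrix of decomposition numbers (Corollary \ref{cor:matrix}). Any classification of rational modular invariants for the core therefore carries over. For Nichols algebras of diagonal type we obtain an explicit list (Theorem \ref{thm:diag}). For the triplet algebra $\mathcal W(p)$ we find that the partition function of Gaberdiel and Runkel \cite{GR} is the only one (Corollary \ref{cor:triplet}).

Two restrictions should be stated. First, we classify partition functions, not bulk algebras. Second, not every modular category is of the form considered here \cite{OU}, and the theorem says nothing about the others.

Some special cases and ingredients are known. For the Cartan invariant, a factorization through decomposition numbers is the reciprocity law for algebras with triangular decomposition \cite{HN}. That the diagonal triplet model has the partition function of a free boson was observed in \cite{GK,GR}. The idea of degenerating a module category along the Loewy filtration is due to Mombelli \cite{Mo}, and Lemma \ref{lem:top} is a graded categorical version of Skryabin's Frobenius property of coideal subalgebras \cite{Sk}. Full centers of module categories over Hopf algebras have been studied in \cite{BM,BMM}. The new steps are the invariance of the partition function under degeneration, the formula for it in terms of a single invertible object, and the determination of that object by the twist.

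Section \ref{sec:prelim} fixes the setting. Section \ref{sec:degen} reduces an arbitrary Lagrangian algebra to the full center of a graded coideal subalgebra, and Section \ref{sec:class} computes the composition factors of such a full center. The twist enters only in Section \ref{sec:twist}, where the proof of the theorem is completed. Section \ref{sec:appl} contains the applications. Their meaning in conformal field theory is described in the appendix.

\section{Yetter--Drinfeld categories and Lagrangian algebras}\label{sec:prelim}

\subsection{Hopf algebras in a Drinfeld center}\label{ssec:setting}

All categories are linear over $\mathbb C$, and we use the terminology of \cite{EGNO}. Half-braidings of an object $X$ of a center are written as $Y\otimes X\to X\otimes Y$. Duals are taken with evaluations $X^*\otimes X\to\one$ and $X\otimes{}^*X\to\one$. A \emph{Lagrangian algebra} in a non-degenerate braided finite tensor category $\D$ is a simple commutative algebra $L$ with $\FP(L)^2=\FP(\D)$.

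Throughout, $\E$ is the Drinfeld center of a fusion category. For a Lagrangian algebra $A$ in $\E$ we denote by $\Sc_A$ the fusion category of $A$-modules, by $F_A\colon\E\to\Sc_A$ the free module functor, and by $R_A$ its right adjoint. Then
\begin{equation}\label{eq:proj}
   R_A(\one)=A\qquad\text{and}\qquad R_A(F_A(X)\otimes Y)\cong X\otimes R_A(Y)\,.
\end{equation}
The functor $F_A$ lifts to a braided equivalence $\E\simeq\Z(\Sc_A)$. Every fusion category whose center is identified with $\E$ arises in this way \cite{DMNO}. We write $e^X_Y$ for the resulting half-braiding of $X\in\E$ with $Y\in\Sc_A$, and we often suppress $F_A$.

We fix a graded Hopf algebra $B=\bigoplus_{i=0}^N B_i$ in $\E$ with $B_0=\one$, and put $B_+=\bigoplus_{i>0}B_i$. It gives rise to two kinds of categories:
\begin{itemize}
\item the braided category $\D={}^B_B\YD(\E)$ of left Yetter--Drinfeld modules $(P,\mu_P,\delta_P)$ over $B$ in $\E$;
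\item for each $A$, the finite tensor category $\A_A$ of left $B$-comodules $(Y,\delta_Y)$ in $\Sc_A$, whose tensor product is formed with the half-braiding of $B$.
\end{itemize}
We regard $\Sc_A$ as the subcategory of trivial comodules in $\A_A$. An object $P\in\D$ has the half-braiding
\begin{equation}\label{eq:half}
   \gamma^P_Y=(\mu_P\otimes\id_Y)\circ(\id_B\otimes e^P_Y)\circ(\delta_Y\otimes\id_P)
\end{equation}
with $Y\in\A_A$. This furnishes the standard braided equivalence
\begin{equation}\label{eq:center}
   \D\simeq\Z(\A_A)\,,
\end{equation}
compare \cite{Be,LW}. Indeed, the functor is fully faithful because $e^P$ and $\mu_P$ are recovered by evaluating $\gamma^P$ on trivial comodules and on $B$, and both categories have dimension $\FP(\E)\,\FP(B)^2$.

For a comodule $Y$, let $\delta_i\colon Y\to B_i\otimes Y$ be the components of the coaction. The object $Y^\co$ of \emph{coinvariants} is the joint kernel of the $\delta_i$ with $i>0$. Coassociativity reads
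\begin{equation}\label{eq:coass}
   (\id\otimes\delta_j)\circ\delta_i=(\Delta_{i,j}\otimes\id)\circ\delta_{i+j}\,.
\end{equation}
Hence the last non-zero $\delta_i$ takes values in $B_i\otimes Y^\co$. In particular, every non-zero comodule has non-zero coinvariants.

\subsection{Gradings and Verma modules}

An object of $\D$ or of $\A_A$ is called \emph{graded} if its underlying object is $\zet$-graded and its structure morphisms preserve the total degree. Thus the action of $B_i$ raises the degree by $i$, while $\delta_i$ lowers it by $i$. For graded $P$ and $Y$ the morphism \eqref{eq:half} preserves degrees. The space of all morphisms between two graded objects is a graded vector space.

\begin{lem}\label{lem:gradable}
Every projective object of $\D$ admits a grading.
\end{lem}

\begin{proof}
The category $\D$ is the category of modules over a monad on $\E$ with underlying functor $B\otimes B^*\otimes-$. This monad is graded, because the module, comodule and Yetter--Drinfeld conditions are homogeneous. As $\E$ is semisimple, $\D$ is therefore the category of modules over a finite-dimensional $\zet$-graded algebra, with graded modules corresponding to graded objects. Projective modules over such an algebra are gradable \cite{GG}.
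\end{proof}

For $P\in\D$ let $P^\tp\in\E$ be the largest quotient of $P$ with trivial coaction. It is the cokernel of the morphism $B_+^*\otimes P\to P$ that is adjoint to $\sum_{i>0}\delta_i$.

\begin{defi}
The \emph{Verma module} functor $\nabla\colon\E\to\D$ is the right adjoint of the functor $P\mapsto P^\tp$.
\end{defi}

Concretely, $\nabla(X)$ is coinduced along the action of $B$ from the trivial comodule $X$, and its underlying object is ${}^*B\otimes X$. It is graded and concentrated in degrees $\le0$. Its component of degree zero is $X$, and the counit of the adjunction is the projection onto this component. (Often $\nabla(X)$ is called a dual Verma module.)

Since $F_A$ is an exact tensor functor, for $Y\in\Sc_A$ we have
\begin{equation}\label{eq:verma}
   \Hom_{\A_A}(P,Y)\cong\Hom_\E(P^\tp,R_A(Y))\cong\Hom_\D(P,\nabla R_A(Y))\,.
\end{equation}

\subsection{Lagrangian algebras as full centers}\label{ssec:facts}

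Let $\A$ be a finite tensor category with center $\D$. For an algebra $K$ in $\A$, write $\A_K$ for its right modules and ${}_K\A_K$ for its bimodules. The algebra $K$ is \emph{exact} if $Q\otimes Y$ is projective in $\A_K$ for all $Y\in\A_K$ and all projective $Q\in\A$. We use the following published results.

\smallskip\noindent
(a)\, An algebra is exact iff it has no non-zero nilpotent ideal, iff it is a finite product of simple algebras \cite[Thm.\,7.1]{CSZ}. Every indecomposable exact module category is equivalent to $\A_K$ for an algebra $K$ that is simple as a right module over itself, namely the internal End of a simple object \cite[Ch.\,7]{EGNO}.

\smallskip\noindent
(b)\, If $K$ is a simple algebra, then ${}_K\A_K$ is a finite tensor category. The functor
\[
   \Phi_K\colon\ \D\to{}_K\A_K\,,\qquad P\mapsto P\otimes K\,,
\]
with the left action defined through the half-braiding, lifts to a braided equivalence $\D\simeq\Z({}_K\A_K)$ \cite{Sch}. It is thus a surjective tensor functor, and so maps projective objects to projective objects \cite[Thm.\,6.1.16]{EGNO}. This applies in particular to the forgetful functor $\Phi_\one\colon\D\to\A$.

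\smallskip\noindent
(c)\, The \emph{full center} $L(K)$ of a simple algebra $K$ is the image of $K$ under the right adjoint of $\Phi_K$. It is a Lagrangian algebra, so that $\FP(L(K))=\FP(\A)$. It depends only on the module category $\A_K$, and every Lagrangian algebra in $\D$ is of this form \cite[Thm.\,A]{SY}.

\smallskip
By definition, $\Hom_\D(P,L(K))\cong\Hom_{K|K}(P\otimes K,K)$. With $m$ the product of $K$, this space is
\begin{equation}\label{eq:central}
   \big\{\,f\in\Hom_\A(P,K)\ \big|\ m\circ(\id_K\otimes f)=m\circ(f\otimes\id_K)\circ\gamma^P_K\,\big\}\,.
\end{equation}
If $P$ is the projective cover of a simple object $S$, its dimension is the multiplicity $[L(K):S]$.

\section{Degeneration to coideal subalgebras}\label{sec:degen}

\subsection{Connected algebras}

\begin{defi}
An algebra $K$ in $\A_A$ is \emph{connected} if $K^\co=\one$. A \emph{graded coideal subalgebra} of $F_A(B)$ is a graded unital subalgebra of $F_A(B)$ in $\Sc_A$ that is also a left subcomodule.
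\end{defi}

Graded coideal subalgebras are connected. A connected algebra is simple, since any non-zero ideal has non-zero coinvariants and hence contains the unit. So every connected algebra has a Lagrangian full center.

\begin{prop}\label{prop:connected}
For every Lagrangian algebra $L$ in $\D$ there are a Lagrangian algebra $A$ in $\E$ and a connected algebra $K$ in $\A_A$ such that $L\cong L(K)$.
\end{prop}

\begin{proof}
Start with any Lagrangian algebra $A'$ in $\E$, and abbreviate $\Sc=\Sc_{A'}$ and $\A=\A_{A'}$. By (a) and (c) we have $L\cong L(K)$ for an algebra $K\in\A$ that is simple as a right $K$-module. Its coinvariants $K_0=K^\co$ form an algebra in $\Sc$.

Let $I$ be a non-zero ideal of $K_0$. Then $IK$ is a non-zero right ideal of $K$ in $\A$, so $IK=K$. For two non-zero ideals $I,J$ we get $IJK=K$, and thus $IJ\ne0$. Hence $K_0$ has no non-zero nilpotent ideal and is not a product of two non-zero algebras. By (a), $K_0$ is simple.

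Consequently ${}_{K_0}\Sc_{K_0}$ is a fusion category, and $X\mapsto X\otimes K_0$ identifies $\E$ with its center. It is therefore of the form $\Sc_A$. A $K_0$-bimodule in $\A$ is the same as an object $Y\in\Sc_A$ with a coaction
\[
   Y\longrightarrow B\otimes Y=(B\otimes K_0)\otimes_{K_0}Y
\]
that is a morphism of $K_0$-bimodules. Thus ${}_{K_0}\A_{K_0}=\A_A$. Under this identification the central functor $P\mapsto P\otimes K_0$ is the one of \eqref{eq:center}, since in both descriptions the half-braiding is given by \eqref{eq:half}.

Now regard $K$ as an algebra in $\A_A$. Its coinvariants $K_0$ are the tensor unit, so it is connected. Its category of bimodules and the functor $\Phi_K$ are unchanged, and hence so is its full center.
\end{proof}

\subsection{The associated graded algebra}

\begin{prop}\label{prop:degen}
For every connected algebra $K$ in $\A_A$ there is a graded coideal subalgebra $\gr K$ of $F_A(B)$ such that $[L(K)]=[L(\gr K)]$ in the Grothendieck group of $\D$.
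\end{prop}

\begin{proof}
(i)\, Let $K_{\le n}$ be the joint kernel of the $\delta_i$ with $i>n$. Then $K_{\le0}=\one$ and $K_{\le N}=K$. Since the coaction is an algebra morphism and $B$ is graded, $K_{\le i}K_{\le j}\subseteq K_{\le i+j}$. By \eqref{eq:coass},
\begin{equation}\label{eq:filt}
   \delta_i(K_{\le n})\subseteq B_i\otimes K_{\le n-i}\,.
\end{equation}
Choose a splitting $K=\bigoplus_nK_n$ of this filtration in the semisimple category $\Sc_A$. Decompose the product and the coaction as $m=\sum_{d\ge0}m^{(d)}$ and $\delta=\sum_{d\ge0}\delta^{(d)}$, where the $d$-th terms lower the total degree by $d$. For $s\in\mathbb C$ set
\[
   m^s=\sum_d s^d\,m^{(d)}\qquad\text{and}\qquad\delta^s=\sum_d s^d\,\delta^{(d)} .
\]

For $s\ne0$ these morphisms are obtained from $m$ and $\delta$ by transport along $s^{\deg}\colon K\to K$ and by twisting with the Hopf algebra automorphism $s^{-\deg}$ of $B$. They therefore define a connected algebra $K^s$ in $\A_A$, and $K^1=K$. The axioms of an algebra in $\A_A$ are polynomial identities in $s$, so they also hold at $s=0$. Thus $\gr K:=K^0$ is a graded algebra in $\A_A$.

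\smallskip\noindent
(ii)\, The projection $\varepsilon\colon\gr K\to K_0=\one$ is an algebra morphism in $\Sc_A$. Hence
\[
   (\id_B\otimes\varepsilon)\circ\delta^0\colon\ \gr K\to F_A(B)
\]
is a morphism of graded comodule algebras. By \eqref{eq:filt}, its component of degree $n$ is the morphism $K_n\to B_n\otimes K_{\le0}=B_n$ given by $\delta_n$. This is a monomorphism, because the kernel of $\delta_n$ on $K_{\le n}$ is $K_{\le n-1}$. So $\gr K$ is a graded coideal subalgebra. In particular $K^s$ is connected for \emph{all} $s\in\mathbb C$.

\smallskip\noindent
(iii)\, For a simple object $S\in\D$ with projective cover $P$, put $h_S(s)=[L(K^s):S]$. By \eqref{eq:central}, $h_S(s)$ is the dimension of a subspace of the fixed vector space $\Hom_{\Sc_A}(P,K)$. This subspace is cut out by the condition of being a comodule morphism and by the equation in \eqref{eq:central}. In view of \eqref{eq:half}, both are linear equations whose coefficients are polynomials in $s$. Hence $h_S(s)$ is at least its generic value for every $s$, with equality for all but finitely many $s$.

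On the other hand, (c) gives
\[
   \sum_S h_S(s)\,\FP(S)=\FP(L(K^s))=\FP(\A_A)
\]
for every $s$. All $\FP(S)$ are positive, so each $h_S$ is constant. Comparing $s=1$ with $s=0$ proves the claim.
\end{proof}

\section{The composition factors of a full center}\label{sec:class}

In this section $K=\bigoplus_{i=0}^nK_i$ is a graded coideal subalgebra of $F_A(B)$ with $K_n\ne0$. We call $\sigma_K:=K_n\in\Sc_A$ its \emph{top component}, and abbreviate $\Sc=\Sc_A$ and $\A=\A_A$. A graded object $Y$ of $\Sc$ has a class
\[
   [Y]_t=\sum_i[Y_i]\,t^i\ \in\ G_0(\Sc)[t^{\pm1}]\,,
\]
where $G_0(\Sc)$ is the Grothendieck ring.

\subsection{The top component}

\begin{lem}\label{lem:top}
The object $\sigma_K$ is invertible, and
\begin{equation}\label{eq:frob}
   [K]_t=[{}^*K]_t\,[\sigma_K]\,t^n .
\end{equation}
\end{lem}

\begin{proof}
The dual $K^*$ of the regular left module is a graded right $K$-module in $\A$. The regular comodule $B$ is injective in $\A$, and hence projective. Since $K$ is simple, it is exact. So $B\otimes K^*$ is projective in $\A_K$, and thus a direct summand of a free module $Y\otimes K$.

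Now forget the coaction. As $B=\one\oplus B_+$ in $\Sc$, the module $K^*$ is a direct summand of $B\otimes K^*$. It is therefore projective in $\Sc_K$.

Let $K_+=\bigoplus_{i>0}K_i$, a nilpotent ideal of $K$ in $\Sc$, and let $W=K^*/K^*K_+$. A graded splitting $W\to K^*$ in $\Sc$ induces a morphism $W\otimes K\to K^*$ of graded right modules. It is an epimorphism because $K_+$ is nilpotent, and it splits because $K^*$ is projective. Its kernel $J$ then satisfies $J=JK_+$, and so vanishes. Thus
\[
   K^*\cong W\otimes K\,.
\]
It follows that $\FP(W)=1$, so $W$ is invertible. Since $W$ contains the lowest component of $K^*$, it equals $\sigma_K^*$, placed in degree $-n$. Applying ${}^*(-)$ to the isomorphism gives \eqref{eq:frob}.
\end{proof}

\subsection{An Euler characteristic}

\begin{prop}\label{prop:euler}
In the Grothendieck group of $\D$ one has
\[
   [L(K)]=[\nabla R_A(\sigma_K)]\,.
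\]
\end{prop}

\begin{proof}
Let $P\in\D$ be projective, and choose a grading on it by Lemma \ref{lem:gradable}. By \eqref{eq:verma} it suffices to show that
\begin{equation}\label{eq:goal}
   \dim\Hom_{K|K}(P\otimes K,K)=\dim\Hom_\A(P,\sigma_K)\,.
\end{equation}

\noindent
(i)\, For a graded object $Y\in\A$ let $\chi(Y)\in\zet[t^{\pm1}]$ be the graded dimension of $\Hom_\A(P,Y)$. By (b), $P$ is projective in $\A$, so $\chi$ is additive on exact sequences of graded objects. Every graded comodule is filtered by degree, with its homogeneous components as trivial subquotients. Hence $\chi(Y)$ depends only on $[Y]_t$, and $\chi$ becomes a $\zet[t^{\pm1}]$-linear map on $G_0(\Sc)[t^{\pm1}]$. We extend it coefficientwise to the ring $G_0(\Sc)((t^{-1}))$ of formal Laurent series.

\smallskip\noindent
(ii)\, Put $\overline K=K/\one\in\A$. Consider the normalized bar resolution of $P\otimes K$ as a left $K$-module,
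\[
   \cdots\to K\otimes\overline K^{\otimes2}\otimes P\otimes K\to K\otimes\overline K\otimes P\otimes K\to K\otimes P\otimes K\to P\otimes K\to0\,.
\]
This is an exact complex of graded $K$-bimodules in $\A$. Its $j$-th term is the free bimodule on the projective object $\overline K^{\otimes j}\otimes P$, and so is a projective bimodule. The bimodule $P\otimes K=\Phi_K(P)$ is projective as well, by (b). The complex is therefore split exact, and it stays exact under $\Hom_{K|K}(-,K)$. Using
\[
   \Hom_\A(\overline K^{\otimes j}\otimes P,K)\cong\Hom_\A\big(P,({}^*\overline K)^{\otimes j}\otimes K\big)\,,
\]
we obtain an exact complex of graded vector spaces
\[
   0\to\Hom_{K|K}(P\otimes K,K)\to\Hom_\A(P,K)\to\Hom_\A(P,{}^*\overline K\otimes K)\to\cdots\,.
\]

\smallskip\noindent
(iii)\, The object ${}^*\overline K$ lives in degrees $\le-1$. So in each degree only finitely many terms of this complex are non-zero, and we may take the Euler characteristic. The graded dimension of $\Hom_{K|K}(P\otimes K,K)$ is thus
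\[
   \chi\Big(\sum_{j\ge0}\big(-[{}^*\overline K]_t\big)^j\,[K]_t\Big)
   =\chi\big([{}^*K]_t^{-1}\,[K]_t\big)
   =\chi\big([\sigma_K]\,t^n\big)\,.
\]
Here the first equality uses $[{}^*K]_t=1+[{}^*\overline K]_t$, and the second is \eqref{eq:frob}. Both graded dimensions are Laurent polynomials, and setting $t=1$ yields \eqref{eq:goal}.
\end{proof}

Propositions \ref{prop:connected}, \ref{prop:degen} and \ref{prop:euler} combine to a statement that needs neither a ribbon structure nor pseudo-unitarity.

\begin{thm}\label{thm:classes}
The classes of Lagrangian algebras in $\D$ are exactly the classes
\[
   [\nabla R_A(\sigma_K)]\,,
\]
where $A$ is a Lagrangian algebra in $\E$ and $K$ is a graded coideal subalgebra of $F_A(B)$. Each $\sigma_K$ is an invertible object of $\Sc_A$.
\end{thm}

\section{The twist}\label{sec:twist}

From now on $\E$ is pseudo-unitary, and $\D$ carries a ribbon structure with twist $\theta$. Each $\Sc_A$ is then pseudo-unitary as well. We endow $\Sc_A$ and $\E$ with their canonical spherical structures, for which dimensions are Frobenius--Perron dimensions. The corresponding twist of $\E$ is denoted by $\theta^\circ$.

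By a \emph{balancing} we mean a natural automorphism $\vartheta$ of the identity functor with $\vartheta_{X\otimes Y}=c_{Y,X}\circ c_{X,Y}\circ(\vartheta_X\otimes\vartheta_Y)$. Two balancings differ by a monoidal automorphism of the identity functor. In a non-degenerate braided finite tensor category, any such automorphism is the monodromy with a unique invertible object \cite[Thm.\,5.3]{Sh}. In particular there are only finitely many balancings.

\subsection{The Weyl vector}

\begin{lem}\label{lem:rho}
There is a unique invertible object $\rho\in\E$ such that, for every simple $X\in\E$, the twist $\theta$ acts on $\nabla(X)$ as the scalar
\begin{equation}\label{eq:rho}
   \vartheta_X=\theta^\circ_{\rho^*\otimes X}\,/\,\theta^\circ_\rho\,.
\end{equation}
\end{lem}

\begin{proof}
(i)\, We first show that $\theta_P$ preserves degrees for graded $P\in\D$. For $s\in\mathbb C^\times$ the automorphism $s^{\deg}$ of $B$ induces a braided autoequivalence $\omega_s$ of $\D$ that does not change underlying objects. Thus $P\mapsto\theta_{\omega_s(P)}$ is a balancing. If $P$ is graded, then $s^{\deg}$ is an isomorphism $P\to\omega_s(P)$, so that
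\[
   \theta_{\omega_s(P)}=s^{\deg}\circ\theta_P\circ s^{-\deg} .
\]
This is a Laurent polynomial in $s$ that takes only finitely many values. It is therefore constant, as required.

\smallskip\noindent
(ii)\, For $X\in\E$ let $\vartheta_X$ be the component of degree zero of $\theta_{\nabla(X)}$. It is natural in $X$. The counit $\pi_X\colon\nabla(X)\to X$ is the projection to degree zero, so $\pi_X\circ\theta_{\nabla(X)}=\vartheta_X\circ\pi_X$. By adjunction this means
\[
   \theta_{\nabla(X)}=\nabla(\vartheta_X)\,.
\]

The morphism $\pi_X\otimes\pi_Y$ is a comodule morphism to a trivial comodule. It thus factors as $\pi_{X\otimes Y}$ composed with a morphism $\nabla(X)\otimes\nabla(Y)\to\nabla(X\otimes Y)$ in $\D$. By naturality of $\theta$, the degree zero component of $\theta_{\nabla(X)\otimes\nabla(Y)}$ is therefore $\vartheta_{X\otimes Y}$.

Moreover, $B_+$ acts as zero on the degree zero component of a Verma module. By \eqref{eq:half}, the braiding of two Verma modules thus reduces in degree zero to the braiding of $\E$. Taking the degree zero component of the balancing identity for $\theta$ now shows that $\vartheta$ is a balancing of $\E$.

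\smallskip\noindent
(iii)\, Hence $\vartheta/\theta^\circ$ is the monodromy with a unique invertible object, which we call $\rho^*$. On a simple object $X$ this monodromy is the scalar $\theta^\circ_{\rho^*\otimes X}/(\theta^\circ_{\rho^*}\theta^\circ_X)$. Since $\theta^\circ_{\rho^*}=\theta^\circ_\rho$, this is equivalent to \eqref{eq:rho}.
\end{proof}

We call $\rho$ the \emph{Weyl vector} of $(\D,\theta)$. The proof does not use that the non-degenerate category $\E$ is a center.

\subsection{Lagrangian algebras with trivial twist}

Triviality of the twist of a Lagrangian algebra can be read off from its class in the Grothendieck group:

\begin{lem}\label{lem:unipotent}
A Lagrangian algebra $L$ in $\D$ satisfies $\theta_L=\id_L$ iff $\theta$ is the identity on all composition factors of $L$.
\end{lem}

\begin{proof}
Only one direction needs proof. Assume that $\theta$ is the identity on all composition factors, so that $\theta_L$ is unipotent. Since $L$ is commutative, $\theta_L$ is an algebra automorphism. It thus suffices to show that the automorphism group of $L=L(K)$ is finite.

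Composition with the counit of the adjunction maps the automorphisms of $L$ injectively to the algebra morphisms $\Phi_K(L)\to\one$ in the tensor category ${}_K\A_K$. Distinct algebra morphisms to $\one$ have distinct maximal ideals as kernels. By the Chinese remainder theorem, any $r$ of them combine to an epimorphism $\Phi_K(L)\to\one^{\oplus r}$. So $r$ is bounded by the length of $\Phi_K(L)$.
\end{proof}

\begin{prop}\label{prop:sigma}
Let $\sigma\in\Sc_A$ be invertible. Then $\theta$ is the identity on all composition factors of $\nabla R_A(\sigma)$ iff
\[
   \sigma\cong F_A(\rho)\qquad\text{and}\qquad\theta^\circ_\rho=1\,.
\]
\end{prop}

\begin{proof}
Put $\tau=F_A(\rho^*)\otimes\sigma$, so that $R_A(\tau)\cong\rho^*\otimes R_A(\sigma)$ by \eqref{eq:proj}. By Lemma \ref{lem:rho}, the condition on the composition factors is equivalent to
\begin{equation}\label{eq:scalar}
   \theta^\circ_{R_A(\tau)}=\theta^\circ_\rho\cdot\id\,.
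\end{equation}
For a simple object $Y$ of a spherical fusion category $\Sc_A$, the formula for the first Frobenius--Schur indicator \cite[Thm.\,4.1]{NS} states that
\begin{equation}\label{eq:indicator}
   \mathrm{Tr}\big(\theta^\circ_{R_A(Y)}\big)=
   \begin{cases}\dim(\Sc_A)&\text{if }Y\cong\one\,,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Since $\tau$ is invertible, $R_A(\tau)$ has dimension $\dim(\Sc_A)\ne0$. Taking the trace of \eqref{eq:scalar} therefore forces $\tau\cong\one$ and $\theta^\circ_\rho=1$.

Conversely, \eqref{eq:indicator} for $Y=\one$ says that $\mathrm{Tr}(\theta^\circ_A)=\dim(A)$. Dimensions are positive and twists of simple objects are roots of unity, so $\theta^\circ_A=\id_A$. Hence \eqref{eq:scalar} holds if $\tau\cong\one$ and $\theta^\circ_\rho=1$.
\end{proof}

\begin{defi}
A Lagrangian algebra $A$ in $\E$ is \emph{admissible} if $\theta^\circ_\rho=1$ and $F_A(B)$ has a graded coideal subalgebra with top component $F_A(\rho)$.
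\end{defi}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{thm:main}
The classes of Lagrangian algebras with trivial twist in $\D$ are exactly the classes
\[
   [\nabla(\rho\otimes A)]\,,
\]
where $A$ runs over the admissible Lagrangian algebras in $\E$.
\end{thm}

\begin{proof}
Let $L$ be a Lagrangian algebra with $\theta_L=\id_L$. By Theorem \ref{thm:classes} we have $[L]=[\nabla R_A(\sigma_K)]$ for some $A$ and $K$. Proposition \ref{prop:sigma} gives $\sigma_K\cong F_A(\rho)$ and $\theta^\circ_\rho=1$. Thus $A$ is admissible, and $R_A(\sigma_K)\cong\rho\otimes A$ by \eqref{eq:proj}.

Conversely, let $A$ be admissible, and let $K$ be a graded coideal subalgebra with top component $F_A(\rho)$. By Proposition \ref{prop:euler} the Lagrangian algebra $L(K)$ has the class $[\nabla(\rho\otimes A)]$. Its twist is trivial by Proposition \ref{prop:sigma} and Lemma \ref{lem:unipotent}.
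\end{proof}

\begin{rem}\label{rem:contains}
(i)\, If $\rho$ is a direct summand of $A$, then $F_A(\rho)\cong\one$ and $\theta^\circ_\rho=1$. So $A$ is admissible, with $K=\one$.
\\[2pt]
(ii)\, If $\theta^\circ_\rho\ne1$, then $\D$ has no Lagrangian algebra with trivial twist, although it is a Drinfeld center.
\end{rem}

\section{Partition functions}\label{sec:appl}

\subsection{Combining left and right movers}\label{ssec:LR}

Let $\E_0$ be any pseudo-unitary modular fusion category, and $B'$ a connected graded Hopf algebra in $\E_0$. Assume that $\C={}^{B'}_{B'}\YD(\E_0)$ carries a ribbon structure, and denote its Weyl vector by $\rho_0$.

Categories of this form include the modular categories of small quantum groups and supergroups and their quasi-Hopf variants \cite{LW,CLR}. They also include the ribbon categories of modules over the Drinfeld double of a bosonization $B'\# H_0$ with $H_0$ semisimple. By \cite{AG}, the latter cover all ribbon doubles of finite-dimensional pointed Hopf algebras with abelian group.

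The category $\overline\C$ with reversed braiding is equivalent to the category of Yetter--Drinfeld modules over $B'^{\,\mathrm{cop}}$ in $\overline{\E_0}$ \cite[Sect.\,3.4]{HS2}. This equivalence preserves underlying objects, gradings and trivial coactions. Hence
\[
   \D=\overline\C\boxtimes\C
\]
is of the form studied above, with $\E=\overline{\E_0}\boxtimes\E_0\simeq\Z(\E_0)$ and $B=B'^{\,\mathrm{cop}}\boxtimes B'$. We have $\nabla(X\boxtimes Y)=\nabla(X)\boxtimes\nabla(Y)$. For the twist $\theta^{-1}\boxtimes\theta$ the Weyl vector is $\rho=\rho_0\boxtimes\rho_0$, and $\theta^\circ_\rho=1$ holds automatically.

We call the matrix $Z_{ij}=[L:S_i\boxtimes S_j]$ of a Lagrangian algebra $L\in\D$ with trivial twist a \emph{partition function} for $\C$. With $X_a$ the simple objects of $\E_0$, put
\[
   D_{ai}=[\nabla(\rho_0\otimes X_a):S_i]\,.
\]
Theorem \ref{thm:main} then takes the following form.

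\begin{cor}\label{cor:matrix}
The partition functions for $\C$ are exactly the matrices
\[
   Z_{ij}=\sum_{a,b}D_{ai}\,z_{ab}\,D_{bj}\,,
\]
where $z_{ab}=[A:X_a\boxtimes X_b]$ for an admissible Lagrangian algebra $A$ in $\overline{\E_0}\boxtimes\E_0$. In particular, $\C$ has at most as many partition functions as its core $\E_0$.
\end{cor}

\begin{rem}
(i)\, If $\C$ is the category of modules over a factorizable ribbon Hopf algebra $H$, then $\D$ is the category of $H$-bimodules used in \cite{FSS1}. The coregular bimodule $F$ is the full center of the tensor unit of $\C$, and the algebras $F_\omega$ are its images under ribbon autoequivalences. They are thus Lagrangian with trivial twist. So the corollary applies to all of them, whether or not $\omega$ respects the grading.
\\[2pt]
(ii)\, No information on the module categories over $\C$ is needed. Take for instance for $B'$ any finite-dimensional Nichols algebra over the symmetric group $\mathbb S_3$, such as the Fomin--Kirillov algebra. The core is the center of $\mathrm{Vec}_{\mathbb S_3}$, which has $28$ indecomposable module categories \cite{Os}. Hence for any ribbon structure there are at most $28$ partition functions.
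\end{rem}

\subsection{Nichols algebras of diagonal type}

We return to the setting of Section \ref{sec:twist}, and let $\E$ be pointed. It is then given by a finite abelian group $\Gamma$, written additively, with a non-degenerate quadratic form $q=\theta^\circ$. Lagrangian algebras in $\E$ correspond to Lagrangian subgroups $\Lambda\subseteq\Gamma$. The associated fusion category $\Sc_\Lambda$ is pointed with group $\Gamma/\Lambda$.

Let $B$ be the Nichols algebra of a sum of $r$ invertible objects, assumed to be of finite length. It is graded by $\zet^r$. Its component of degree $\alpha$ is a multiple of the invertible object $g(\alpha)$, for a homomorphism $g\colon\zet^r\to\Gamma$. After pulling back along $g$, the braiding is given by a bicharacter, and $B$ is an ordinary Nichols algebra of diagonal type.

By \cite{HS1} (see also \cite{An}), the $\zet^r$-graded coideal subalgebras of $B$ are in bijection with the morphisms $w$ of the Weyl groupoid that end at the object belonging to $B$. The subalgebra associated with $w$ has a PBW basis of root vectors for the positive roots $\beta$ in the inversion set of $w$, with heights $N_\beta=\mathrm{ord}\,q(g(\beta))$. Its top component therefore has the degree
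\[
   \nu_w=\sum_{\beta\in\mathrm{Inv}(w)}(N_\beta-1)\,\beta\,.
\]
(The antipode exchanges left and right coideal subalgebras and preserves degrees.)

\begin{thm}\label{thm:diag}
Assume $q(\rho)=1$. The classes of Lagrangian algebras with trivial twist in $\D$ are exactly the sums
\[
   \sum_{\lambda\in\Lambda}\,[\nabla(\rho+\lambda)]\,,
\]
where $\Lambda$ runs over the Lagrangian subgroups of $\Gamma$ that contain $\rho-g(\nu_w)$ for some $w$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that the top components of graded coideal subalgebras of $F_\Lambda(B)$ are exactly the classes of the elements $g(\nu_w)$ in $\Gamma/\Lambda$.

Let $K$ be such a subalgebra. Order $\zet^r$ lexicographically, and let $K'_\alpha\subseteq F_\Lambda(B_\alpha)$ be the image of $K\cap F_\Lambda(B_{\le\alpha})$. The order is compatible with addition, and the product and coproduct of $B$ are $\zet^r$-graded. So the object $K'=\bigoplus_\alpha K'_\alpha$ of leading terms is again a coideal subalgebra. It is $\zet^r$-graded and satisfies $[K']_t=[K]_t$, so it has the same top component as $K$.

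Each $B_\alpha$ is a multiple of an invertible object. Subobjects of $B_\alpha$ and subobjects of $F_\Lambda(B_\alpha)$ are thus both given by the subspaces of the multiplicity space. Hence the $\zet^r$-graded coideal subalgebras of $F_\Lambda(B)$ are precisely the images of those of $B$, whose top components are the $g(\nu_w)$.
\end{proof}

For example, in the setting of Section \ref{ssec:LR} with $\E_0$ pointed, the graph of any isometry of $\E_0$ that fixes $\rho_0$ gives a partition function.

\subsection{The triplet categories}

Let $p\ge2$. Let $\E_0$ be given by $\zet/2p$ with the quadratic form $a\mapsto e^{\pi i a^2/2p}$, and let $B'=\mathbb C[x]/(x^p)$ with $x$ of weight $2$. The resulting category $\C_p$ is braided equivalent to the category of modules over the triplet vertex algebra $\mathcal W(p)$ \cite{GN,CLR}.

\begin{cor}\label{cor:triplet}
For any ribbon structure, $\C_p$ has exactly one partition function, namely the Cardy--Cartan invariant.
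\end{cor}

\begin{proof}
The quotient of $\nabla(0)$ by the tensor unit has highest weight $-2$, and so admits a non-zero morphism to $\nabla(-2)$. Hence $\vartheta_{-2}=\vartheta_0=1$. By \eqref{eq:rho} this means $\rho_0\equiv-1 \bmod p$. In particular $2\rho_0=2(p-1)$ in $\zet/2p$.

For $\D=\overline{\C_p}\boxtimes\C_p$ we have $\Gamma=(\zet/2p)^2$ and $q(a,b)=e^{\pi i(b^2-a^2)/2p}$. The degrees $\nu_w$ are the elements of $\{0,p-1\}^2$, so the elements $\rho-g(\nu_w)$ are $(\pm\rho_0,\pm\rho_0)$. A subgroup $\Lambda$ as in Theorem \ref{thm:diag} therefore contains $(\rho_0,\epsilon\rho_0)$ for some sign $\epsilon$.

Every $(a,b)\in\Lambda$ is orthogonal to this element, that is,
\begin{equation}\label{eq:orth}
   \rho_0\,(\epsilon b-a)\equiv0\mod 2p\,.
\end{equation}
As $\rho_0$ is prime to $p$, we get $\epsilon b=a$ or $\epsilon b=a+p$. In the second case $q(a,b)=e^{\pi i(a+p/2)}$, which can equal $1$ only for even $p$. But then $\rho_0$ is odd, contradicting \eqref{eq:orth}. Thus $\Lambda=\{(a,\epsilon a)\}$, and the class is
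\[
   \sum_{a\in\zet/2p}[\nabla(\rho_0+a)]\boxtimes[\nabla(\rho_0+\epsilon a)]\,.
\]

It remains to see that this does not depend on $\epsilon$. If $\lambda\not\equiv-1\bmod p$, then $\nabla(\lambda)$ has two composition factors, the simple objects of highest weights $\lambda$ and $-2-\lambda$. If $\lambda\equiv-1\bmod p$, then $\lambda=-2-\lambda$. In both cases $[\nabla(\lambda)]=[\nabla(2\rho_0-\lambda)]$.

So there is only one class. It is that of the full center of the tensor unit of $\C_p$, which is a Lagrangian algebra with trivial twist. This class is the Cardy--Cartan invariant.
\end{proof}

\appendix
\section{Interpretation in conformal field theory}

This appendix is only meant as motivation, and none of the proofs above depend on it.

Many logarithmic chiral algebras are defined as the kernel $\mathcal W$ of screening operators acting on a rational vertex algebra $\mathcal V$. The screening operators generate a Nichols algebra $B'$ in the category $\E_0$ of $\mathcal V$-modules. The category of $\mathcal W$-modules is expected, and in some cases known, to be the category of Yetter--Drinfeld modules over $B'$ \cite{CLR}. In this dictionary $\nabla$ is restriction from $\mathcal V$ to $\mathcal W$. The Weyl vector is the background charge by which the conformal vector of $\mathcal V$ has to be shifted, and formula \eqref{eq:rho} expresses the resulting shift of conformal weights.

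For a lattice algebra $\mathcal V$, the character of $\nabla(\rho_0\otimes X_a)$ is the ordinary character of the lattice module $X_a$, without background charge. Corollary \ref{cor:matrix} then says that the torus partition function of any full theory based on $\mathcal W$ coincides, as a function of $\tau$, with that of a rational theory of free bosons. Theorem \ref{thm:diag} specifies the lattices that occur: they must contain a Weyl conjugate of the background charge.

For $\mathcal W(p)$, the free boson has one modular invariant for each divisor of $p$. The proof of Corollary \ref{cor:triplet} shows that only the diagonal invariant and its charge conjugate satisfy this condition. Both lead to
\[
   Z(\tau)=\sum_{a\in\zet/2p}\Big|\,\eta(\tau)^{-1}\sum_{n\in\zet}e^{2\pi i\tau\,(a+2pn)^2/4p}\,\Big|^2 ,
\]
the partition function of the theories constructed in \cite{GK,GR}.

\begin{thebibliography}{DMNO}\small
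\bibitem[AG]{AG} I. Angiono and A. Garc\'{\i}a Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. 25 (2019).
\bibitem[An]{An} I. Angiono, \emph{A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems}, arXiv:1008.4144.
\bibitem[Be]{Be} Yu.N. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997) 155--204.
\bibitem[BM]{BM} N. Bortolussi and M. Mombelli, \emph{The character algebra for module categories over Hopf algebras}, arXiv:1808.04810.
\bibitem[BMM]{BMM} N. Bortolussi, A. Mej\'{\i}a Casta\~no and M. Mombelli, \emph{Central Hopf monads and braided commutative algebras}, arXiv:2409.01918.
\bibitem[CIZ]{CIZ} A. Cappelli, C. Itzykson and J.-B. Zuber, \emph{The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories}, Commun. Math. Phys. 113 (1987) 1--26.
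\bibitem[CLR]{CLR} T. Creutzig, S. Lentner and M. Rupert, \emph{An algebraic theory for logarithmic Kazhdan--Lusztig correspondences}, arXiv:2306.11492.
\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.
\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. reine angew. Math. 677 (2013) 135--177.
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories} (AMS, Providence 2015).
\bibitem[FRS]{FRS} J. Fuchs, I. Runkel and C. Schweigert, \emph{TFT construction of RCFT correlators I: Partition functions}, Nucl. Phys. B 646 (2002) 353--497.
\bibitem[FS]{FS} J. Fuchs and C. Schweigert, \emph{Consistent systems of correlators in non-semisimple conformal field theory}, Adv. Math. 307 (2017) 598--639.
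\bibitem[FSS1]{FSS1} J. Fuchs, C. Schweigert and C. Stigner, \emph{Modular invariant Frobenius algebras from ribbon Hopf algebra automorphisms}, arXiv:1106.0210.
\bibitem[FSS2]{FSS2} J. Fuchs, C. Schweigert and C. Stigner, \emph{The Cardy--Cartan modular invariant}, arXiv:1201.4267.
\bibitem[GG]{GG} R. Gordon and E.L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982) 111--137.
\bibitem[GK]{GK} M.R. Gaberdiel and H.G. Kausch, \emph{A local logarithmic conformal field theory}, Nucl. Phys. B 538 (1999) 631--658.
\bibitem[GN]{GN} T. Gannon and C. Negron, \emph{Quantum SL(2) and logarithmic vertex operator algebras at $(p,1)$-central charge}, arXiv:2104.12821.
\bibitem[GR]{GR} M.R. Gaberdiel and I. Runkel, \emph{From boundary to bulk in logarithmic CFT}, J. Phys. A 41 (2008) 075402.
\bibitem[HN]{HN} R.R. Holmes and D.K. Nakano, \emph{Brauer-type reciprocity for a class of graded associative algebras}, J. Algebra 144 (1991) 117--126.
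\bibitem[HS1]{HS1} I. Heckenberger and H.-J. Schneider, \emph{Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid}, arXiv:0909.0293.
\bibitem[HS2]{HS2} I. Heckenberger and H.-J. Schneider, \emph{Hopf Algebras and Root Systems} (AMS, Providence 2020).
\bibitem[KR]{KR} L. Kong and I. Runkel, \emph{Cardy algebras and sewing constraints, I}, Commun. Math. Phys. 292 (2009) 871--912.
\bibitem[LW]{LW} R. Laugwitz and C. Walton, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, Int. Math. Res. Not. (2022).
\bibitem[Mo]{Mo} M. Mombelli, \emph{Module categories over pointed Hopf algebras}, arXiv:0811.4090.
\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007) 34--71.
\bibitem[NSS]{NSS} D. Nakamura, T. Shibata and K. Shimizu, \emph{Exact module categories over $\mathrm{Rep}(u_q(\mathfrak{sl}_2))$}, arXiv:2503.21265.
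\bibitem[Os]{Os} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003) 1507--1520.
\bibitem[OU]{OU} V. Ostrik and A. Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.
\bibitem[Sch]{Sch} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Alg. 158 (2001) 325--346.
\bibitem[Sh]{Sh} K. Shimizu, \emph{Ribbon structures of the Drinfeld center of a finite tensor category}, Kodai Math. J. 46 (2023) 75--114.
\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007) 2597--2623.
\bibitem[SY]{SY} K. Shimizu and H. Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.
\bibitem[Wo]{Wo} L. Woike, \emph{The construction of correlators in finite rigid logarithmic conformal field theory}, arXiv:2507.22841.
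\end{thebibliography}

\end{document}
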